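# Total Outcome Logic for Unbounded Branching over Arbitrary Semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Total Outcome Logic (TOL) is sound and relatively complete for programs weighted in a conservative semiring, or in an indicative semiring with bounded branching. We remove both restrictions by replacing its loop rule. We then determine when the logic is also sound and complete for small-step execution. With divergence weighted in the semiring itself, this happens exactly when an *isolation law* holds. We prove that law for every semiring, total or partial, whose addition preserves infima of chains. Some hypothesis is unavoidable here: we construct a semiring over which the usual laws of iteration force `while true do skip` to have divergence weight zero.

## 1 Introduction

A logic for termination and nontermination must say how much of a computation runs forever. The answer may be a truth value, a probability, or the cost of the cheapest infinite run. Outcome Logic [15] treats the terminating behavior of all these kinds of program by weighting branches in a semiring. Total Outcome Logic, due to Li, Zilberstein and Silva [11], adds divergence as an outcome. Its main theorem is soundness and relative completeness, under two restrictions.

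1. The semiring must be *conservative*, like probabilities, or *indicative*, like the Booleans. This excludes tropical costs, formal languages, and many products of semirings.
2. In the indicative case, branching must be bounded. This excludes $x:=\star$, which chooses an arbitrary natural number.

For other semirings, [11] proposes adjoining an absorbing infinity. That reduces divergence to a yes-or-no answer, and it breaks associativity if there are zero divisors. The second restriction is described there as unavoidable for compositional rules.

The following program, weighted by costs, violates both restrictions.

```
while true do
  if x > 0 then x := x − 1
  else if y > 0 then (pay 1; y := y − 1; x := ⋆)
  else skip
```

Every run costs exactly the initial value of $y$. Yet for every $n$, some run spends at most 1 in its first $n$ iterations. The limit of finite unrollings therefore gives the wrong answer.

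For Boolean weights, Apt and Plotkin [1] overcame this problem with ordinals, and we adopt their remedy. For general weights a further difficulty appears: a compositional semantics built this way need not describe the program's executions. Our contributions address both issues.

- We give a sound and relatively complete logic for arbitrary branching over every naturally ordered, Scott-continuous partial semiring with a top element (Sections 2 and 3).
- We recover the semantics of [11], and show that finite unrolling is correct under unbounded branching exactly for conservative semirings (Section 4).
- We characterize agreement with the operational semantics by the isolation law, and prove that law for broad classes of weights (Section 5). The partial case rests on a cancellation lemma valid in all our semirings.
- We show that the ordinals cannot be bounded, and that no semantics obeying the usual laws of iteration detects divergence over every semiring (Section 6).

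As in [11], assertions are sets and rules may have infinitely many premises. All theorems are proved in the appendix.

## 2 Weighted Program Semantics

### 2.1 Syntax

We use the language of [11]:
$$C ::= \mathsf{skip}\mid \mathsf{assume}\ e\mid a\mid C_1;C_2\mid C_1+C_2\mid C^{\langle e,e'\rangle}.$$
Here $a$ is an atomic action. A guard $e$ is a test or a constant weight, and $e(\sigma)$ is its value at a state $\sigma\in\Sigma$. The loop $C^{\langle e,e'\rangle}$ continues with weight $e$ and exits with weight $e'$. Thus $\mathsf{while}\ b\ \mathsf{do}\ C$ abbreviates $C^{\langle b,\neg b\rangle}$.

### 2.2 Semantics as Weighting Functions

The *natural order* of a partial commutative monoid is given by $x\le y$ iff $x+r=y$ for some $r$. We call the monoid a *summation monoid* if this is a directed-complete partial order with a top $\top$, and addition is Scott-continuous. The last condition means that if $D$ is directed and $x+y$ is defined for all $x\in D$, then $(\sup D)+y$ is defined and equals $\sup_{x\in D}(x+y)$.

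An infinite sum is defined when all its finite subsums are, and is their supremum. Sums may be regrouped, and a family bounded termwise by a summable family is summable.

**Definition 2.1 (Semiring).** A *semiring* is a summation monoid $U$ with a total monoid multiplication that, in each argument, is Scott-continuous and preserves $0$ and defined sums.

These are the standing hypotheses of [11]. A semiring is *conservative* if $x+\top$ is defined only for $x=0$. It is *indicative* if addition is total and $u\top=\top u=\top$ for all $u\ne0$. We assume neither property.

Following Batz et al. [2], we also allow a separate domain for the weights of infinite runs.

**Definition 2.2 (Divergence Module).** A *divergence module* is a summation monoid $V$ with infima of chains, together with a left action of $U$ that preserves all defined sums in each argument. It is *faithful* if $u\top=0$ implies $u=0$.

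The default choice is $V=U$, as in [11], and it is faithful. It requires infima of chains in $U$, as does directed completeness of the semantic order in [11].

Even without those infima, every semiring has a faithful module. An *ideal* is a Scott-closed subset of $U$ that contains $0$ and is closed under defined sums. The *ideal module* consists of all ideals, with intersection as sum and action $uI=\{r: ru\in I\}$. It is a complete lattice under reverse inclusion, with zero $U$ and top $\{0\}$. The module laws follow from associativity and distributivity in $U$. It is faithful because $u\{0\}=U$ forces $u=0$.

**Definition 2.3 (Weighting).** A *weighting* is a pair $m=(m^\circ,m^\infty)\in U^\Sigma\times V$ for which $|m^\circ|=\sum_\sigma m^\circ(\sigma)$ and $|m^\circ|\top+m^\infty$ are defined. We write $\mathcal W$ for the set of weightings. Supports may have any cardinality.

Let $\eta(\sigma)$ put weight $1$ on $\sigma$ and zero elsewhere. A *kernel* is a map $f:\Sigma\to\mathcal W$, which we view as a matrix and a vector, $f=(M,d)$. Its extension to weightings is
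$$f^\dagger(m)=(m^\circ M,\ m^\circ d+m^\infty).$$
For a *potential* $g:\Sigma\to V$, put
$$m[g]=\sum_\sigma m^\circ(\sigma)g(\sigma)+m^\infty,\qquad f[g]=Mg+d.$$
Both are defined and monotone in $g$. Regrouping gives
$$f^\dagger(m)[g]=m[f[g]].\tag{1}$$
Taking $g=\top$, and noting that $|m^\circ M|\le|m^\circ|\top$ in $U$, shows that $f^\dagger(m)$ is a weighting.

Actions denote arbitrary kernels. The other loop-free commands denote
$$\llbracket\mathsf{skip}\rrbracket=\eta,\qquad \llbracket\mathsf{assume}\ e\rrbracket(\sigma)=e(\sigma)\eta(\sigma),$$
$$\llbracket C_1;C_2\rrbracket=\llbracket C_2\rrbracket^\dagger\circ\llbracket C_1\rrbracket,\qquad \llbracket C_1+C_2\rrbracket=\llbracket C_1\rrbracket+\llbracket C_2\rrbracket.$$

*Loops.* For a loop $L=C^{\langle e,e'\rangle}$, we always write
$$B=(\mathsf{assume}\ e;C),\quad \llbracket B\rrbracket=(A,d),\quad \llbracket\mathsf{assume}\ e'\rrbracket=(E,0),\quad F(g)=Ag+d.$$
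The characteristic map of [11] is then $\Phi(M,g)=(AM+E,\ F(g))$.

Commands are assumed *well formed*: $\llbracket C_1\rrbracket+\llbracket C_2\rrbracket$ is a kernel at each choice, and $(A+E,d)$ is a kernel at each loop. The latter says exactly that $\Phi$ maps kernels to kernels. Both conditions are automatic when addition is total.

The *fusion order* of [11] puts $(M,g)\sqsubseteq(M',g')$ iff $M\le M'$ and $g\ge g'$. We write $A^*Y$ for $\sum_n A^nY$, and $\nu$ for greatest fixed points.

**Lemma 2.4 (Fixpoint Existence).** *The map $\Phi$ has a least fixed point in the fusion order, namely $(A^*E,\ \nu F)$.*

We take this kernel as $\llbracket L\rrbracket$. No continuity of $\Phi$ is needed.

## 3 Total Outcome Logic with Unbounded Branching

### 3.1 Outcome Assertions

Assertions are subsets of $\mathcal W$. The outcome conjunction $\bigoplus_i\varphi_i$ consists of the weightings $\sum_i m_i$ with $m_i\in\varphi_i$. Scaling $u\odot\varphi$ is elementwise, and ${\Uparrow}v=\{(0,v)\}$. We use two further abbreviations:
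$$(g\le v)=\{m:m[g]\le v\},\qquad (g\ge v)=\{m:m[g]\ge v\}.$$

We write $\varphi\vDash\mathsf{true}$ if every $m\in\varphi$ has $m^\infty=0$, and $\varphi\vDash\mathsf{div}$ if every $m\in\varphi$ has $m^\circ=0$. We write $\varphi\vDash e=u$ if $\varphi\vDash\mathsf{true}$ and $e$ has value $u$ on the support of every $m\in\varphi$. In that case, $\varphi\odot u$ denotes scaling on the right.

### 3.2 The Proof System

A triple is *valid*, written $\vDash\langle\varphi\rangle C\langle\psi\rangle$, if $\llbracket C\rrbracket^\dagger$ maps $\varphi$ into $\psi$. Valid triples about atomic actions are axioms. The rules other than iteration come from [11], with Div stated for every divergence weight.

*Structural rules.* The axioms False, True and Div are
$$\langle\emptyset\rangle C\langle\psi\rangle,\qquad\langle\varphi\rangle C\langle\mathcal W\rangle,\qquad\langle{\Uparrow}v\rangle C\langle{\Uparrow}v\rangle.$$
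Scale, Disj, Conj, Choice and Exists combine triples about one command by applying the same operation to their preconditions and postconditions. The operations are, respectively, $u\odot-$, $\cup$, $\cap$, $\bigoplus_i$ and $\bigcup_i$. Consequence shrinks the precondition and enlarges the postcondition.

*Command rules.* Skip, Seq, Assume and Plus are
$$\langle\varphi\rangle\,\mathsf{skip}\,\langle\varphi\rangle
\qquad
\frac{\langle\varphi\rangle C_1\langle\vartheta\rangle\quad\langle\vartheta\rangle C_2\langle\psi\rangle}{\langle\varphi\rangle C_1;C_2\langle\psi\rangle}$$
$$\frac{\varphi\vDash e=u}{\langle\varphi\rangle\,\mathsf{assume}\ e\,\langle\varphi\odot u\rangle}
\qquad
\frac{\varphi\vDash\mathsf{true}\quad\langle\varphi\rangle C_1\langle\psi_1\rangle\quad\langle\varphi\rangle C_2\langle\psi_2\rangle}{\langle\varphi\rangle C_1+C_2\langle\psi_1\oplus\psi_2\rangle}.$$

*Iteration.* The new rule bounds divergence from below by a potential $\ell$. It bounds divergence from above by a decreasing ordinal-indexed family of potentials $(h_\alpha)_{\alpha<\lambda}$. Put $h_{<\alpha}=\inf_{\beta<\alpha}h_\beta$, with $h_{<0}=\top$. The premises range over all $n\in\mathbb N$, $\alpha<\lambda$ and $v\in V$:
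$$\frac{\begin{array}{c}
\varphi_n\vDash\mathsf{true}\qquad \zeta_n\vDash\mathsf{div}\\
\langle\varphi_n\oplus\zeta_n\rangle B\langle\varphi_{n+1}\oplus\zeta_{n+1}\rangle\qquad\langle\varphi_n\rangle\,\mathsf{assume}\ e'\,\langle\psi_n\rangle\\
\langle\ell\ge v\rangle B\langle\ell\ge v\rangle\qquad\langle h_\alpha\le v\rangle B\langle h_{<\alpha}\le v\rangle
\end{array}}
{\langle\varphi_0\oplus\zeta_0\rangle\ C^{\langle e,e'\rangle}\ \langle(\bigoplus_n\psi_n)\oplus\zeta_\infty\rangle}\quad\text{Iter}^\infty$$
where
$$\zeta_\infty=\{(0,v): m[\ell]\le v\le m[h_{<\lambda}]\text{ for some }m\in\varphi_0\oplus\zeta_0\}.$$
The first two rows of premises are those of [11]. The third row replaces its limit of finite unrollings. The premises concern only the body and the guards, so the rule is compositional.

The next two theorems hold for every semiring, every divergence module, and every interpretation of the actions.

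**Theorem 3.1 (Soundness).** $\ \vdash\langle\varphi\rangle C\langle\psi\rangle\implies{\vDash}\langle\varphi\rangle C\langle\psi\rangle$.

**Theorem 3.2 (Relative Completeness).** $\ \vDash\langle\varphi\rangle C\langle\psi\rangle\implies{\vdash}\langle\varphi\rangle C\langle\psi\rangle$.

## 4 Subsumption of TOL

By (1), the mass present after $n$ iterations from $m$ is $m[F^n\top]$. The loop rule of [11] takes the infimum of these masses, so it relies on the identity
$$m[\nu F]=\inf_n m[F^n\top].\tag{2}$$

**Theorem 4.1 (Range of Finite Unrolling).** *Let $V=U$.*

1. *Identity (2) holds for all state spaces, loops and weightings if and only if $U$ is conservative.*
2. *It also holds if $U$ is indicative and $m$ and each $\llbracket B\rrbracket(\sigma)$ have finite support or divergence weight $\top$.*

The condition in part 2 is the bounded weighting of [11]. That paper computes a loop as the pointwise limit of $\Phi^n(0,\top)=(\sum_{k<n}A^kE,\ F^n\top)$. By Theorem 4.1, this limit is our denotation. Our logic therefore proves exactly the valid TOL triples wherever TOL is defined.

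## 5 Operational Adequacy

### 5.1 Small-Step Semantics

A *configuration* $(K,\sigma)$ consists of a finite list of commands and a state. The empty list has no transitions. The other transitions are as follows, where $\llbracket a\rrbracket=(M_a,d_a)$.

| List, at state $\sigma$ | Successors | Weights |
|---|---|---|
| $\mathsf{skip}::K$ | $(K,\sigma)$ | $1$ |
| $\mathsf{assume}\ e::K$ | $(K,\sigma)$ | $e(\sigma)$ |
| $a::K$ | $(K,\tau)$ for each $\tau$ | $M_a(\sigma,\tau)$ |
| $(C_1;C_2)::K$ | $(C_1::C_2::K,\sigma)$ | $1$ |
| $(C_1+C_2)::K$ | $(C_1::K,\sigma)$ and $(C_2::K,\sigma)$ | $1$ and $1$ |
| $L::K$ | $(C::L::K,\sigma)$ and $(K,\sigma)$ | $e(\sigma)$ and $e'(\sigma)$ |

Put $\delta(a::K,\sigma)=d_a(\sigma)$, and $\delta=0$ elsewhere. A *witness* is a map $\xi$ from configurations to $V$ such that, whenever $\xi(c)\ne0$, the following sum is defined and
$$\xi(c)\le\delta(c)+\sum_{c\xrightarrow{u}c'}u\,\xi(c').$$
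Witnesses are weighted versions of recurrent sets [9].

The *operational semantics* $\mathcal O_C(\sigma)$ gives each final state the total weight of the finite runs from $([C],\sigma)$ that end there. Its divergence weight is the value of the greatest witness at $([C],\sigma)$. We say that it *exists* if there is a greatest witness and every $\mathcal O_C$ is a kernel. This is automatic when addition is total.

Suppose the actions themselves do not diverge. Over the Booleans, the greatest witness records whether an infinite run exists. Over natural-number costs, it gives the least cost of an infinite run.

### 5.2 The Isolation Law

Write $A^\omega=\nu g.\,Ag$.

**Definition 5.1 (Isolation).** A divergence module is *isolating* if every kernel $(A,v)$, over any set, satisfies
$$\nu g.\,(Ag+v)=A^\omega+A^*v.$$

This law is familiar from omega algebra [5], and we borrow its name from refinement algebra [13].

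**Theorem 5.2 (Adequacy).** *Consider the following statements, where (b)–(d) range over all state spaces, tests and actions.*

- (a) *$V$ is isolating.*
- (b) *The operational semantics exists and equals the denotational semantics.*
- (c) *The operational semantics exists, and the logic is sound and relatively complete for it.*
- (d) *The operational semantics exists, and Seq is sound for it.*

*Then* (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d). *If $V=U$ or $U$ is total, all four are equivalent.*

In those two cases, the whole logic is sound and complete for execution as soon as its sequencing rule is sound.

Call addition *lower continuous* if $w+\inf D=\inf_{x\in D}(w+x)$ for every nonempty chain $D$ on which these sums are defined. Call $U$ *meet-continuous* [8] if, for directed $D$, every $x\le\sup D$ lies in the Scott closure of ${\downarrow}x\cap{\downarrow}D$. Continuous domains and frames are meet-continuous.

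**Theorem 5.3 (Isolating Modules).**

1. *The module $V=U$ is isolating if its addition is lower continuous, or if $U$ is conservative or indicative.*
2. *Every module with total, lower continuous addition is isolating.*
3. *The ideal module of a meet-continuous semiring is isolating.*

Part 1 covers every semiring satisfying the lower Scott continuity assumed in the fixed-point argument of [11]. Examples include tropical costs, the Viterbi semiring, formal languages, $[0,1]$, $\mathbb N^\infty$, complete Boolean algebras, and all products of these. It also covers all finite semirings.

**Example 5.4.** Isolation can fail. Let $U=V$ be the open subsets of $\mathbb R$, with union and intersection. On $\mathbb N$, put $A(n,n+1)=(-2^{-n},2^{-n})$, with other entries empty, and put $v(n)=\mathbb R\setminus\{0\}$. Then $\nu g.(Ag+v)$ is constantly $\mathbb R$, whereas $A^\omega=\emptyset$ and $A^*v=\mathbb R\setminus\{0\}$. Since $U$ is a frame, part 3 repairs the failure by changing the module.

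## 6 Limits of Generalization

For Boolean programs over countably many states, countable ordinals suffice [1]. General weights admit no such bound.

**Theorem 6.1 (No Ordinal Bound).** *For every ordinal $\kappa$, there are a complete Boolean algebra $U=V$ and a valid triple over $\Sigma=\mathbb N$ that cannot be derived using only $\lambda\le\kappa$.*

Example 5.4 suggests a stronger hope: that every semiring has a satisfactory divergence semantics, given a suitable module and perhaps a different definition of loops. The next theorem refutes this. It concerns action-free programs with a single state, so each command has a terminating weight $M_C\in U$. Write $\mathsf{loop}\ C$ for $\mathsf{while\ true\ do}\ C$.

**Theorem 6.2 (No Semantics for All Semirings).** *There is a total semiring $U$, ordered as a complete lattice, with the following property. Let $V$ be any left $U$-semimodule in which $u_nv=0$ for all $n\in\mathbb N$ implies $(\sum_nu_n)v=0$. Suppose a map $\Delta$ from commands to $V$ satisfies:*

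1. *$\Delta$ vanishes on $\mathsf{skip}$ and $\mathsf{assume}\ e$, is additive on choices, and satisfies $\Delta(C_1;C_2)=\Delta C_1+M_{C_1}\Delta C_2$.*
2. *$\Delta(C^{\langle e,e'\rangle})=e\cdot\Delta(C;C^{\langle e,e'\rangle})$.*
3. *$\Delta(\mathsf{loop}\ C)$ depends only on $M_C$ and $\Delta C$.*
4. *$\Delta(\mathsf{loop}\,(C_1+C_2))=\Delta(\mathsf{loop}\,(C_1^{\langle1,1\rangle};C_2))$.*

*Then $\Delta(\mathsf{loop\ skip})=0$. Moreover, every isolating divergence module over $U$ is zero.*

The condition on $V$ is a weak form of the additivity behind Choice. Law 4 is the sum-omega identity of iteration theory [3]. Its two programs execute exactly the same sequences of $C_1$ and $C_2$, so a semantics of executions should identify them. Over this semiring, any such semantics also identifies an infinite loop with $\mathsf{assume\ false}$.

## 7 Derived Rules and Case Studies

By (1), the two new premises of $\text{Iter}^\infty$ are valid exactly when $\ell\le F\ell$ and $Fh_{<\alpha}\le h_\alpha$.

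*Ordinal variants.* Let $\rho$ assign ordinals to the states in $P\subseteq\Sigma$. Suppose that, from $P$, the body has zero divergence weight and reaches only states in $P$ of smaller rank. Take $\ell=0$. Let $h_\alpha$ be $0$ on $\{\sigma\in P:\rho(\sigma)\le\alpha\}$ and $\top$ elsewhere. Once $\lambda$ exceeds all ranks, the rule gives divergence weight zero from $P$.

This recovers the variant principle of [1] for every semiring. With $\rho=x$, it proves termination of the motivating program of [11],
$$x:=\star;\ \mathsf{while}\ x>0\ \mathsf{do}\ x:=x-1.$$

*The cost of divergence.* Interpret the program of Section 1 in $(\mathbb N\cup\{\infty\},\min,+)$, whose natural order reverses the numerical order. Here `pay 1` assumes the numerical weight one. In numerical notation,
$$Fg(x,y)=\begin{cases}g(x-1,y)&x>0,\\ 1+\min_{x'}g(x',y-1)&x=0<y,\\ g(0,0)&x=y=0.\end{cases}$$
Take $\ell=y$, $\lambda=\omega^2$, and $h_{\omega k+j}=\min(y,\ k+[x\le j])$, where brackets denote $0$ or $1$. Then $h_{<\omega k+j}=\min(y,\ k+[x<j])$. Each of the three cases gives $F\ell=\ell$ and $Fh_{<\alpha}=h_\alpha$. Since $h_{<\omega^2}=y$, the derived divergence weight is exactly $y$. Finite unrolling gives $\min(y,1)$.

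*Almost-sure but not sure termination.* The semiring $[0,1]\times\mathbb B$ is neither total nor conservative. Let $u=(\tfrac12,1)$ and consider $\mathsf{skip}^{\langle u,u\rangle}$. Taking $\ell=(0,1)$, $h_n=(2^{-n},1)$ and $\lambda=\omega$ gives terminating weight $(1,1)$ and divergence weight $(0,1)$. One triple thus states that an infinite run exists and that divergence has probability zero.

## 8 Related Work

*Outcome logics.* The language, the fusion order and the loop-free rules come from [11, 15], as does the strategy of proving completeness through singleton assertions. Outcome Logic [15] allows general semirings but does not observe divergence.

*Weighted programming.* Batz et al. [2] weight infinite runs by greatest fixed points in modules. They separate terminating from nonterminating contributions for finitely branching programs under $\omega$-bicontinuity. Theorems 5.2 and 5.3 allow arbitrary branching and partial addition, and require no lower continuity of multiplication. Cîrstea [4] relates step-wise and path-based semantics for finitely branching systems over partial commutative semirings with top element $1$. Körner, Bøving and Matheja [10] add countable nondeterminism to weighted programming and study weighted total rewards; we have not compared our results with its full text.

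*Unbounded nondeterminism.* Transfinite iteration is classical [6], and its use for unbounded choice is developed in [1]. Cousot and Wang [7] give sound and complete hyperlogics for finite and infinite behavior, with unbounded assignment, over domains where choice is a join. Our addition may be partial and non-idempotent.

*Algebra.* In the idempotent setting, deriving isolation from distributivity over infima is standard. Partial addition requires Lemma A.2. Its geometric series are inspired by work on effect monoids [14], where cancellation is part of the assumed structure. The algebra in Theorem 6.1 is the one used by Solovay [12].

## 9 Conclusion

Soundness and relative completeness of TOL need neither the conservative–indicative dichotomy nor bounded branching. Agreement with execution is governed by isolation, which holds for all lower continuous semirings but cannot be achieved for every semiring. We have not characterized intrinsically the semirings that admit *some* faithful isolating module. Theorem 5.3 gives sufficient conditions, and Theorem 6.2 shows that the class is proper.

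## References

1. K. R. Apt and G. D. Plotkin. Countable nondeterminism and random assignment. *JACM* 33(4), 1986.
2. K. Batz, A. Gallus, B. L. Kaminski, J.-P. Katoen and T. Winkler. Weighted programming. *OOPSLA*, 2022. arXiv:2202.07577.
3. S. L. Bloom and Z. Ésik. *Iteration Theories*. Springer, 1993.
4. C. Cîrstea. Linear-time logics – a coalgebraic perspective. *LMCS* 20(2), 2024.
5. E. Cohen. Separation and reduction. *MPC*, 2000.
6. P. Cousot and R. Cousot. Constructive versions of Tarski's fixed point theorems. *Pacific J. Math.* 82, 1979.
7. P. Cousot and J. Wang. Calculational design of hyperlogics by abstract interpretation. *POPL*, 2025. arXiv:2411.11113.
8. G. Gierz et al. *Continuous Lattices and Domains*. Cambridge University Press, 2003.
9. A. Gupta, T. A. Henzinger, R. Majumdar, A. Rybalchenko and R.-G. Xu. Proving non-termination. *POPL*, 2008.
10. S. Körner, O. E. Bøving and C. Matheja. Countable nondeterminism in weighted programming with an application to mechanized foundations for probabilistic program verification. arXiv:2610.39723, 2026.
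11. J. Li, N. Zilberstein and A. Silva. Total Outcome Logic: Unified reasoning for a taxonomy of program logics. arXiv:2411.00197.
12. R. M. Solovay. New proof of a theorem of Gaifman and Hales. *Bull. AMS* 72, 1966.
13. J. von Wright. Towards a refinement algebra. *Sci. Comput. Program.* 51, 2004.
14. A. Westerbaan, B. Westerbaan and J. van de Wetering. A characterisation of ordered abstract probabilities. *LICS*, 2020. arXiv:1912.10040.
15. N. Zilberstein. Outcome Logic: A unified approach to the metatheory of program logics with branching effects. *TOPLAS*, 2025. arXiv:2401.04594.

# Appendix

## A Domain Properties

The first lemma is standard [6].

**Lemma A.1.** *Let $F$ be monotone on $V^X$, and define $H_\alpha=F(H_{<\alpha})$. This family decreases, and $H_{<\lambda}=\nu F$ for some $\lambda$. If $\ell\le F\ell$, then $\ell\le\nu F$. If $(h_\alpha)$ decreases and $Fh_{<\alpha}\le h_\alpha$ throughout, then $\nu F\le H_{<\alpha}\le h_{<\alpha}$.*

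*Proof.* If the family decreases below $\alpha$, its infimum exists and $H_{<\alpha}\le H_{<\beta}$ for $\beta<\alpha$. Monotonicity gives $H_\alpha\le H_\beta$. Since $V^X$ is a set, $H_\lambda=H_{<\lambda}$ for some $\lambda$, and this element is a fixed point.

By induction, any $\ell\le F\ell$ lies below every $H_\alpha$. The fixed point is therefore the greatest one. Another induction gives $H_\alpha\le h_\alpha$. ∎

*Proof of Lemma 2.4.* Each $\Phi^n(0,\nu F)=(\sum_{k<n}A^kE,\ \nu F)$ is a kernel. Summability is determined by finite subsums, so $(A^*E,\nu F)$ is a kernel too. It is fixed by $\Phi$. Any fixed point $(M,g)$ satisfies $M\ge\sum_{k<n}A^kE$ for all $n$, and $g\le\nu F$. ∎

**Lemma A.2 (Cancellation).** *In any semiring, the set $N=\{x: x+\top\text{ is defined}\}$ has a greatest element $t$. For every $u$, the sum $u+t$ is defined and $ut,tu\le t$. Also $t+t=t$, and*
$$w+b=w+c\implies b+t=c+t.$$

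*Proof.* Each $x\in N$ satisfies $x+\top=\top$. Hence finite sums of elements of $N$ exist and lie in $N$. So $N$ is directed, and by continuity it contains its supremum $t$. It follows that $t+t=t$ and that $u+t$ is always defined.

If $x\in N$, the sequence $x,x,\ldots$ is summable. Conversely, if this sequence has sum $s$, then $x+s=s$, and writing $\top=s+r$ shows $x\in N$. By distributivity, $N$ is therefore closed under multiplication on either side. Thus $ut,tu\le t$.

Write $u\approx v$ for $u+t=v+t$. By the facts just proved, this relation is compatible with products, with sums, and with definedness of sums. Write $\top=1+q$. Then $\top\top=\top+q\top$, so $q\le q\top\le t$. Hence $\top\approx1$.

Now suppose $w+b=w+c$. Adding a suitable element to $w$ gives an $a$ with $a+b=a+c=\top$. Define
$$s=\sum_k a^kb,\qquad s'=\sum_k ca^k.$$
The partial sums exist by induction, because $a\top+b\top$ and $\top a+\top c$ exist. We have $s=as+b$ and $s'=s'a+c$. Choose $r,r'$ with $s+r=s'+r'=\top$. Then
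$$s+ar=a\top+b\approx\top,\qquad r\approx\top r=ar+cr.$$
Consequently $\top=s+r\approx s+ar+cr\approx\top+cr$. In particular, the last sum is defined, so $cr\approx0$. Thus
$$c\approx c\top=cs+cr\approx cs.$$
Symmetrically, $s'+r'a=\top a+c\approx\top$ and $r'\approx r'a+r'b$ give $r'b\approx0$, and hence $b\approx s'b$. Since $cs=\sum_kca^kb=s'b$, we conclude that $b\approx c$. ∎

A conservative semiring has $t=0$, so it is cancellative and $\top=1$. Complementation then reverses its order, so it has infima of chains.

## B Soundness and Relative Completeness

*Proof of Theorem 3.1.* We induct on the derivation. For any kernel $f$, the function $f^\dagger$ preserves defined sums and left scaling, and fixes each $(0,v)$. This justifies all structural rules.

Skip and Assume follow from their denotations. Seq follows from $(g^\dagger\circ f)^\dagger=g^\dagger\circ f^\dagger$. Plus follows from $(f+g)^\dagger m=f^\dagger m+g^\dagger m$, which holds when $m^\infty=0$.

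For $\text{Iter}^\infty$, let $m\in\varphi_0\oplus\zeta_0$ and $m_n=(\llbracket B\rrbracket^\dagger)^n m$. The premises give $m_n\in\varphi_n\oplus\zeta_n$. The two side conditions force $(m^\circ A^n,0)\in\varphi_n$, so $(m^\circ A^nE,0)\in\psi_n$. Therefore
$$(m^\circ A^*E,\ 0)\in\bigoplus_n\psi_n.$$
Apply the last two premises to $\eta(\sigma)$, with $v=\ell(\sigma)$ and $v=h_\alpha(\sigma)$ respectively. This gives $\ell\le F\ell$ and $Fh_{<\alpha}\le h_\alpha$. By Lemma A.1, $\ell\le\nu F\le h_{<\lambda}$, so $(0,m[\nu F])\in\zeta_\infty$. By Lemma 2.4, these two weightings sum to $\llbracket L\rrbracket^\dagger m$. ∎

*Proof of Theorem 3.2.* We induct on $C$. It suffices to derive
$$\langle\{\eta(\sigma)\}\rangle\ C\ \langle\{\llbracket C\rrbracket(\sigma)\}\rangle\quad\text{for every }\sigma.\tag{3}$$
Indeed, $m=\sum_\sigma m^\circ(\sigma)\eta(\sigma)+(0,m^\infty)$. So Scale, Div and Choice turn (3) into $\langle\{m\}\rangle C\langle\{\llbracket C\rrbracket^\dagger m\}\rangle$. Exists over $m\in\varphi$, followed by Consequence, then gives any valid triple.

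For an action, (3) is an axiom. For $\mathsf{skip}$ and $\mathsf{assume}$, it is an instance of the corresponding rule. For a choice, use Plus and the induction hypothesis. For $C_1;C_2$, use Seq with intermediate assertion $\{\llbracket C_1\rrbracket(\sigma)\}$.

For a loop, these cases and the induction hypothesis show that every valid triple about $B$ or $\mathsf{assume}\ e'$ is derivable. Put $m_n=(\llbracket B\rrbracket^\dagger)^n\eta(\sigma)$ and choose
$$\varphi_n=\{(m_n^\circ,0)\},\qquad\zeta_n=\{(0,m_n^\infty)\},\qquad\psi_n=\{(m_n^\circ E,0)\}.$$
Take $\ell=\nu F$, $h_\alpha=H_\alpha$, and $\lambda$ as in Lemma A.1. The first two rows of premises are valid by construction, and the last row is valid by (1). Since $\ell=h_{<\lambda}=\nu F$, the conclusion is (3). ∎

## C Subsumption of TOL

*Proof of Theorem 4.1.* (1) Suppose $U$ is conservative. Choose a potential $r$ with $F\top+r=\top$, and put $w_n=\sum_{k<n}A^kr$. Induction gives $F^n\top+w_n=\top$, so $w=A^*r$ is defined. Choose $y$ with $y+w=\top$. Then
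$$Fy+w=A(y+w)+d+r=\top,$$
so $Fy=y$ by cancellation.

Let $v=\inf_n m[F^n\top]$. For every $n$ we have $v+m^\circ w_n\le m[\top]$. By continuity,
$$v+m^\circ w\le m[\top]=m[y]+m^\circ w.$$
Cancellation gives $v\le m[y]\le m[\nu F]\le v$, which proves (2).

If $U$ is not conservative, the element $t$ of Lemma A.2 is nonzero. On $\Sigma=\mathbb N$, consider $\mathsf{while}\ x>0\ \mathsf{do}\ x:=x-1$. Let $m$ give weight $t$ to every state and zero to divergence. Then $\nu F=0$, but $m[F^n\top]\ge t$ for every $n$.

(2) Draw an edge $\sigma\to\tau$ when $A(\sigma,\tau)\ne0$. Let $Z$ contain the states that start an infinite path or can reach a state where $d=\top$. The potential $g$ equal to $\top$ on $Z$ and $0$ elsewhere satisfies $g\le Fg$. Hence $\nu F=\top$ on $Z$.

From $\sigma\notin Z$, the tree of paths is finitely branching and has no infinite branch. By König's lemma, row $\sigma$ of $A^n$ vanishes for some $n$. Then $F^n\top(\sigma)=F^n(\nu F)(\sigma)=\nu F(\sigma)$. Every coordinate thus stabilizes, proving (2) for finitely supported $m$. If $m^\infty=\top$, both sides equal $\top$. ∎

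## D Operational Adequacy

For a kernel $(A,v)$, iterating $g\mapsto Ag+v$ from $A^\omega$ gives $A^\omega+\sum_{k<n}A^kv$. Hence $A^\omega+A^*v$ is always defined and is a fixed point. To prove isolation, it suffices to show
$$\nu g.(Ag+v)\le A^\omega+A^*v.$$

*Proof of Theorem 5.2.* **(a) $\Rightarrow$ (b).** A terminating run of a choice selects one branch. A terminating run of a sequence splits uniquely into runs of its two parts. A terminating run of a loop splits uniquely into finitely many iterations and an exit. Structural induction and regrouping therefore show that the terminating weights agree.

For divergence, define potentials by $D_{[]}=0$ and $D_{C::K}=\llbracket C\rrbracket[D_K]$. The map $(K,\sigma)\mapsto D_K(\sigma)$ satisfies the witness condition with equality. This follows from the semantic clauses, using $\Phi\llbracket L\rrbracket=\llbracket L\rrbracket$ for loops.

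Let $\xi$ be any witness, and write $\xi_K=\xi(K,\cdot)$. We prove by induction on $C$ that
$$\xi_{C::K}\le\llbracket C\rrbracket[\xi_K]\quad\text{for all }K.\tag{4}$$
For $\mathsf{skip}$, $\mathsf{assume}$ and actions, this is the witness condition. For a choice, add the two induction hypotheses. For a sequence, compose them using (1).

For a loop, the witness condition and the induction hypothesis give
$$\xi_{L::K}\le A\,\xi_{L::K}+d+E\,\xi_K.$$
The pair $(A,\ d+E\xi_K)$ is a kernel by well-formedness. Lemma A.1 and two uses of isolation give
$$\xi_{L::K}\le A^\omega+A^*d+A^*E\,\xi_K=\nu F+A^*E\,\xi_K=\llbracket L\rrbracket[\xi_K].$$
This proves (4). Since $\xi_{[]}=0$, induction on $K$ gives $\xi_K\le D_K$. Thus $D$ is the greatest witness.

**(b) $\Rightarrow$ (c)** follows from Theorems 3.1 and 3.2.

**(c) $\Rightarrow$ (d).** Operationally valid premises of Seq are derivable. Its conclusion is then derivable, and hence operationally valid.

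**(d) $\Rightarrow$ (a).** Let $(A,v)$ be a kernel over $X$, and let $z=\nu g.(Ag+v)$. Factor $v(i)=p(i)q(i)$ with $p(i)\in U$ and $q(i)\in V$. If $V=U$, take $p=v$ and $q=1$. Otherwise $U$ is total, and we take $p=1$ and $q=v$.

Let $\Sigma=X\sqcup\{\bar i:i\in X\}$. The action $\mathsf{step}$ moves from $i$ to $j$ with weight $A(i,j)$, and to $\bar i$ with weight $p(i)$. These rows are summable in both cases. The action $\mathsf{fin}$ diverges at $\bar i$ with weight $q(i)$. All other weights of both actions are zero. Put
$$L=\mathsf{while}\ \sigma\in X\ \mathsf{do}\ \mathsf{step}.$$

For any witness, $\xi_{[L]}$ vanishes outside $X$ and satisfies $\xi_{[L]}\le A\xi_{[L]}$ on $X$. It is therefore at most $A^\omega$. Also $\xi_{[\mathsf{fin}]}(\bar i)\le q(i)$. Soundness of Seq for singleton assertions gives $\mathcal O_{L;\mathsf{fin}}=\mathcal O_{\mathsf{fin}}^\dagger\circ\mathcal O_L$. So the operational divergence weight of $L;\mathsf{fin}$ on $X$ is at most $A^\omega+A^*v$.

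Now define a witness as follows. At state $i$, assign $z(i)$ to the lists $[L;\mathsf{fin}]$, $[L,\mathsf{fin}]$ and $[\mathsf{step},L,\mathsf{fin}]$. At state $\bar i$, assign $q(i)$ to $[L,\mathsf{fin}]$ and $[\mathsf{fin}]$. Assign zero elsewhere. The witness condition holds because $z=Az+v$. Hence $z\le A^\omega+A^*v$. ∎

*Proof of Theorem 5.3.* Fix a kernel $(A,v)$. Put $z=\nu g.(Ag+v)$ and $w=A^*v$. Then $Aw+v=w$ and $w\le z$.

**Lower continuous addition.** We first find a potential $y_0$ such that $Ay_0\le y_0$, the sum $w+y_0$ is defined, and $z\le w+y_0$. If $V$ is total, take $y_0=\top$.

If $V=U$, write $z=w+y$. Then
$$w+y=Az+v=w+Ay.$$
By Lemma A.2, $y+t=Ay+t$ pointwise. Take $y_0=y+t$. Then $Ay_0\le Ay+t=y_0$, and $w+y_0=z+t$ is defined.

In either case, consider
$$P=\{g\le y_0: Ag\le g\text{ and }z\le w+g\}.$$
This set contains $y_0$. It is closed under $A$, since $z=Az+v\le A(w+g)+v=w+Ag$. By monotonicity and lower continuity, it is closed under infima of nonempty chains. Zorn's lemma gives a minimal $g\in P$, which must satisfy $Ag=g$. Hence $z\le w+A^\omega$.

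**Conservative semirings.** Here $t=0$, so the calculation above already gives $y=Ay$. Thus $z=w+y\le w+A^\omega$.

**Indicative semirings.** Use the graph from Appendix C. At states that start an infinite path, $A^\omega=\top$. At all other states, well-founded induction gives $z=w$, since both satisfy $g=Ag+v$. This completes parts 1 and 2.

**The ideal module.** By part 2, it suffices to prove lower continuity. Write $\operatorname{cl}$ for Scott closure. For a lower set $P\subseteq U$ and a Scott-closed set $J$, we claim that
$$J\cap\operatorname{cl}P=\operatorname{cl}(J\cap P).\tag{5}$$
The set $Q=\{u:J\cap{\downarrow}u\subseteq\operatorname{cl}(J\cap P)\}$ is a lower set containing $P$. Suppose $D\subseteq Q$ is directed and $x\in J$ lies below $\sup D$. Then ${\downarrow}x\cap{\downarrow}D\subseteq\operatorname{cl}(J\cap P)$, so $x\in\operatorname{cl}(J\cap P)$ by meet-continuity. Thus $Q$ is Scott-closed and contains $\operatorname{cl}P$. This gives one inclusion in (5), and the other is immediate.

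Suppose that $P$ is also closed under defined sums. Let $u\in\operatorname{cl}P$ and $p\in P$, with $u+p$ defined. The Scott-closed set $\{x\le u:x+p\in\operatorname{cl}P\}$ contains ${\downarrow}u\cap P$, so it contains $u$ by (5). With this established, the same argument applies to $p\in\operatorname{cl}P$. Hence $\operatorname{cl}P$ is closed under defined sums.

A chain of ideals with union $P$ therefore has infimum $\operatorname{cl}P$ in the ideal module. Equation (5) is now exactly lower continuity of addition. ∎

## E Limits of Generalization

*Proof of Theorem 6.1.* Give $\kappa+1$ the discrete topology. Let $U$ be the complete Boolean algebra of regular open subsets of $(\kappa+1)^{\mathbb N}$. Let $L=\mathsf{loop}\ a$, where $a$ has no divergence and has matrix
$$A(n,k)=\{f:f(k)<f(n)\}.$$
We claim that the iterates of Lemma A.1 are the clopen sets
$$H_{<\alpha}(n)=\{f:f(n)\ge\alpha\},\qquad H_\alpha(n)=\{f:f(n)>\alpha\}.$$
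The first formula follows by intersecting the earlier instances of the second. For the second, $H_\alpha(n)$ is the join over $k$ of $\{f:\alpha\le f(k)<f(n)\}$. The union of these sets is dense in $\{f:f(n)>\alpha\}$, because a basic open set constrains only finitely many coordinates. This proves the claim. Hence $\nu F=0$ but $H_{<\kappa}(0)\ne0$.

The triple $\langle\{\eta(0)\}\rangle L\langle{\Uparrow}0\rangle$ is therefore valid. Now reinterpret $L$ as the kernel $(0,H_{<\kappa})$, leaving loop-free commands unchanged. A derivation about $L$ mentions no other loop. The structural rules remain sound, since they are sound for any kernel. So does $\text{Iter}^\infty$ with $\lambda\le\kappa$, because
$$\ell\le\nu F\le H_{<\kappa}\le H_{<\lambda}\le h_{<\lambda}.$$
The triple is false under this interpretation, so it has no such derivation. ∎

*Proof of Theorem 6.2.* Order $\mathbb N^2$ componentwise and adjoin a top $\infty$. The result is a complete lattice $\Lambda$ in which every infinite subset has join $\infty$.

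Let $U$ consist of the maps $\Lambda\to\Lambda$ that preserve all joins. Sums are pointwise joins, and $uu'$ means first $u$, then $u'$. This is a complete lattice, and multiplication distributes over all sums on both sides.

Define $a,b:\Lambda\to\Lambda$ to fix $\infty$ and to satisfy
$$a(i,j)=(\max(i-1,0),\ j),\qquad b(i,j)=(i,\ \max(j-1,0)).$$
Both preserve finite joins, including the empty one, and send infinite sets to infinite sets. So both belong to $U$. We have
$$a+b=1,\qquad\sum_n a^n=1.$$
Let $p_n\in U$ send every element other than $(0,0)$ to $(n,0)$. Then $p_na^n=0$ and $\sum_np_n=\top$.

Suppose $v\in V$ satisfies $v=av$. Then $p_nv=p_na^nv=0$ for all $n$, so $\top v=0$. Since $1+\top=\top$, we obtain $v=v+\top v=\top v=0$. Exchanging coordinates gives the same conclusion for $b$. Thus
$$v=av\ \text{ or }\ v=bv\quad\implies\quad v=0.\tag{6}$$

Put $S=(\mathsf{assume}\ a)^{\langle1,1\rangle}$, so that $M_S=1$. Laws 1 and 2 give $\Delta S=a\,\Delta S$, hence $\Delta S=0$ by (6). The command $S;\mathsf{assume}\ b$ therefore has terminating weight $b$ and divergence weight zero.

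For $T=\mathsf{loop}\,(S;\mathsf{assume}\ b)$, the same laws give $\Delta T=b\,\Delta T$, so $\Delta T=0$. By law 4,
$$\Delta(\mathsf{loop}\,(\mathsf{assume}\ a+\mathsf{assume}\ b))=0.$$
This loop's body has terminating weight $a+b=1$ and divergence weight zero, just as $\mathsf{skip}$ does. Law 3 gives $\Delta(\mathsf{loop\ skip})=0$.

Finally, let $V$ be an isolating divergence module. Its top satisfies $\top=a\top+b\top$, and $a^\omega=0$ by (6). Therefore
$$\top=\nu v.(av+b\top)=a^\omega+a^*b\top=b\top.$$
By (6), $\top=0$, so $V$ is zero. ∎
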